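\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Near-Optimal Dispatching for Arbitrarily Heterogeneous\\ Service Systems at Every Stable Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

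\begin{document}
\maketitle

\begin{abstract}
Speed-aware dispatching rules are known to minimise the mean response time of heterogeneous service systems in several limiting regimes. Much less is known for a system of given size and load, especially when the speed of a server depends on the job. We consider $N$ servers, $I$ job types with Poisson arrivals, and an arbitrary matrix of service rates whose non-zero entries differ by a factor of at most $P$. We show that an explicit convex program determines the minimum achievable mean response time up to a factor $O(m\log^2K)$. Here $K=\max\{2,N,I,\lceil P\rceil\}$, and $m\le 1+\log_2P$ counts the dyadic ranges of rates present at one server. The factor does not depend on the load. The program yields a policy which assigns each job on arrival and never moves it. This policy is within the same factor of every schedule, including schedules that keep a central queue, migrate jobs and know all future arrivals. We also show that a factor of order $\log K$ cannot be avoided in this comparison. The main idea is to regress an arbitrary schedule on its arrival counts. A level-one inequality shows that the resulting linear response is small, and reflecting it in time makes it causal.
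\end{abstract}

\section{Introduction}

The time that jobs spend in a large computing facility depends heavily on the rule that assigns them to servers. For identical exponential servers the best rule is Join-the-Shortest-Queue (JSQ)~\cite{Winston}. No such rule is known when the servers differ. Bhambay and Mukhopadhyay~\cite{BM} asked how small the mean response time of a heterogeneous system can be, and whether a dispatcher can attain this value. They answered both questions for one job type and finitely many speeds, in the limit of many servers at a fixed load. In that limit their Speed-Aware JSQ (SA-JSQ) rule performs as well as a central queue.

Two features of real systems lie outside this answer. First, speed is a property of the pair formed by a job and a server. An accelerator is fast for some jobs and slow for others, and a server may lack the data that a job needs. Second, a real system has one size and one load. It may contain many bottlenecks, each at its own distance from saturation, and then no single limiting regime describes it.

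The standard rules can be very poor in this generality. Sending each job to the fastest of the shortest queues can make a stabilisable system unstable~\cite{ZM}. Static random splitting retains stability, but it can lose a factor of order $N$. Indeed, with $N$ identical exponential servers at load $1-1/N$ it holds about $N^2$ jobs, while a central queue holds $O(N)$. We therefore pose the questions of~\cite{BM} without passing to a limit: {\em given arbitrary service rates and any stable arrival rates, can the minimum mean response time be determined?} and {\em how close to it can a policy come if it must assign each job on arrival?}

\subsection{Contributions}

We answer both questions up to a polylogarithmic factor. We assume nothing about the structure of the rate matrix, the connectivity of the system or the number of bottlenecks. Job sizes may be exponential and unobserved, or bounded and observed. The parameters $K$ and $m$ are those of the abstract. In particular, $m=1$ when each server has one speed and serves an arbitrary set of types.

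\begin{enumerate}
\item {\em A lower bound for all schedules}: We define a convex program with value $\Gamma$. Its size is polynomial in $K$ and does not depend on the load. Every schedule holds at least $\Gamma/27$ jobs on average, even if it migrates jobs and knows the future (Theorem~\ref{thm:lower}). The proof turns any schedule, however non-linear, into a causal linear controller.

\item {\em A nearly matching dispatching policy}: From a solution of the program we construct a policy whose routing probabilities and service shares are linear filters of past randomness, apart from a rarely used safeguard. It holds $O(m\log^2K)\,\Gamma$ jobs on average (Theorem~\ref{thm:upper}). Hence it is within a factor $O(m\log^2K)=O(\log^3K)$ of optimal throughout the stability region.

\item {\em A logarithmic loss is necessary}: There are systems with $m=1$ and unit job sizes in which every schedule that does not know the future loses a factor of order $\log K$ (Theorem~\ref{thm:gap}). For $m=1$ and bounded sizes, the best possible factor thus lies between $\log K$ and $\log^2K$.
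\end{enumerate}

The policy needs the arrival rates and a central view of the system, and we have not optimised the constants or the degree of the polynomial. Our results do not recover the sharp constant that~\cite{BM} obtains in its regime.

\subsection{Related works}

Exact optimality results for heterogeneous servers are scarce. Even with a central queue, the case of one fast and two identical slow servers was settled only recently~\cite{Wang}. Most of the literature is therefore asymptotic. For one job type, the result of~\cite{BM} has been carried over to the Halfin--Whitt regime in~\cite{BBM}; see~\cite{LY,BMT} for further many-server heavy-traffic results. Weng, Zhou and Srikant~\cite{WZS} allow compatibility constraints on well-connected graphs. Zhao and Mukherjee~\cite{ZM} allow rates that depend on both the job and the server. They obtain vanishing queueing for subcritical sequences of systems with a graphon-type limit.

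For general rate matrices there is also a large body of work in which a fixed set of servers or pools is driven to saturation~\cite{HL,MS,Stolyar,AG,XSRG}, typically under a resource pooling condition. These results give sharp constants in the limit, but no guarantee that is uniform over systems and loads. Lower bounds for a given system can be computed by the methods of~\cite{BPT,KK}, which come without an approximation factor. We know of no earlier policy for general rate matrices that is proved to be within a polylogarithmic factor of optimal at every load.

In scheduling theory our model is that of flow time on unrelated machines. With adversarial arrivals no online algorithm has a bounded competitive ratio~\cite{GK}. The known positive results either give the algorithm faster servers~\cite{CGKM,IKM} or solve the problem offline~\cite{BK}. Our result can be read as a polylogarithmic competitive ratio for Poisson input, without extra speed.

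The work closest in spirit is that of Bansal and Feldheim~\cite{BF}. They balance balls into bins on any regular graph, to within a polylogarithmic factor of the optimal gap, by adding precomputed biases to a random allocation. Their biases come from cuts and flows, which is possible because moving a ball does not change its weight. In our model, moving a job changes the work it requires, and we use a different construction.

Several of our tools are borrowed. Lemma~\ref{lem:levelone} is a Poisson form of the level-one inequality of Talagrand~\cite{Talagrand} and Chang~\cite{Chang}, and its proof is close to the entropy argument of~\cite{IMR}. Optimising directly over closed-loop impulse responses is standard in linear control~\cite{ADLM}. Periodic review of a queueing system is used in~\cite{Harrison}, and grouping jobs into dyadic size classes is common in flow-time scheduling. To our knowledge, the use of a level-one inequality to linearise an optimal queueing control is new.

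\subsection{General Notations}

We write $[n]=\{1,\dots,n\}$ and $(x)_+=\max(x,0)$. The indicator of a statement is $\ind(\cdot)$, the unit vector of a coordinate $e$ is $\mathbf 1_e$, and $\|X\|_p=(\E|X|^p)^{1/p}$. The letters $C$ and $c$ denote positive absolute constants which may change from line to line. One large absolute constant $C_0$ appears in our definitions. Inside the proofs, $C$ and $c$ do not depend on it.

\subsection{Organisation}

Section~\ref{sec:model} describes the model and Section~\ref{sec:lower} states the lower bound. Section~\ref{sec:main} defines the policy and states the main results. We construct the filters in Section~\ref{sec:filters} and bound the queues in Section~\ref{sec:bounds}. The lower bound is proved in Section~\ref{sec:linear}, and the necessity of a logarithmic loss in Section~\ref{sec:gap}. Section~\ref{sec:conclusion} concludes.

\section{System Model}\label{sec:model}

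There are $N$ servers and $I$ job types. Jobs of type $i$ arrive as a Poisson process of rate $\lambda_i>0$, independently across types, and $\lambda=\sum_i\lambda_i$. Server $j$ processes type $i$ at speed $\mu_{ij}\ge0$. A pair $a=(i,j)$ with $\mu_{ij}>0$ is an {\em activity}. We write $i(a)=i$, $j(a)=j$ and $p_a=1/\mu_{ij}$. The unit of time is chosen so that $\min_ap_a=1$, and we put
\[
P=\max_ap_a,\qquad K=\max\{2,N,I,\lceil P\rceil\}.
\]
Job sizes have mean one and are independent of each other and of the arrival processes. We treat two cases together.
\begin{itemize}
\item[(E)] Sizes are exponential and are not observed. This is the assumption of~\cite{BM}.
\item[(B)] The sizes of each type have a common law on $[1/2,2]$ and are observed on arrival.
\end{itemize}
Any law of observed sizes on an interval $[x_0,x_1]$ with $x_0>0$ reduces to (B). One splits each type into at most $1+\log_2(x_1/x_0)$ types and rescales their speeds.

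The system starts empty. At each time, a {\em schedule} gives each job $J$ present a fraction $\theta_{Jj}\ge0$ of each server $j$, with $\sum_J\theta_{Jj}\le1$ and $\sum_j\theta_{Jj}\le1$. The remaining size of a type $i$ job $J$ decreases at rate $\sum_j\mu_{ij}\theta_{Jj}$. Thus central queues, preemption and migration are all allowed.

\begin{defn}
A {\em prescient schedule} may use all past and future arrival times and types, and independent randomisation. In case (B) it may also use all sizes. In case (E) it learns about sizes only from the completions that have already occurred. A {\em dispatching policy} uses only the past and its own randomisation, assigns each job to one server on arrival, and never moves it.
\end{defn}

Let $Q(\tau)$ be the number of jobs present at time $\tau$. The benchmark and the cost of a policy $\Pi$ are
\[
Q^*=\inf_{\text{prescient}}\ \liminf_{\cH\to\infty}\frac1\cH\int_0^\cH\E Q(\tau)\,d\tau,
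\qquad
Q^\Pi=\limsup_{\cH\to\infty}\frac1\cH\int_0^\cH\E_\Pi Q(\tau)\,d\tau .
\]
By Little's law, division by $\lambda$ turns these into mean response times, so we state all results for the number of jobs. Let $R(\tau)$ be the total remaining size of the jobs present. Under every prescient schedule,
\begin{equation}\label{eq:RQ}
\E R(\tau)\le2\,\E Q(\tau).
\end{equation}
This is clear in case (B). In case (E), memorylessness gives $\E R(\tau)=\E Q(\tau)$.

A {\em static split} is a vector $y\ge0$ with $\sum_{a:i(a)=i}y_a=\lambda_i$ for all $i$. Define the slack $\eps$ by
\begin{equation}\label{eq:eps}
1-\eps=\min_y\ \max_j\sum_{a:j(a)=j}p_ay_a ,
\end{equation}
where the minimum is over static splits. Our only assumption on the load is the stability condition $\eps>0$. The following elementary bounds are proved in Appendix~\ref{app:elementary}.

\begin{lem}\label{lem:elementary}
We have $\lambda\le Q^*\le K/\eps$ and $Q^*\ge(1-\eps)^2/(4K^2\eps)$.
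\end{lem}

Finally, we group the activities of each server. For a server $j$ and an integer $l\ge0$, the activities of $j$ with $2^l\le p_a<2^{l+1}$, if there are any, form a {\em buffer} $b$ of {\em scale} $s_b=2^l$. We write $a\in b$ and $b\in j$. Let $m$ be the largest number of buffers at one server. Then $m\le\min\{I,1+\log_2P\}$. There are at most $K^2$ activities and at most $K^2$ buffers.

\section{Lower Bound on the Mean Response Time}\label{sec:lower}

The lower bound of~\cite{BM} comes from pooling all the servers. A general system has a different set of relevant pools on each time scale. Our bound accounts for all of them by asking how the system can respond to one additional job.

We divide time into slots of length $\Delta$, and set
\[
\Delta=\max\{1,(K^4\eps)^{-2}\},\quad \Lambda_i=\lambda_i\Delta,\quad \eta=\frac{\eps\Delta}{3K^2},\quad U=12K^{12},\quad L=C_0\log K .
\]
We take $C_0\ge2$, so that $L\ge1$. Since $K^{-4}\le\eps\sqrt\Delta\le1$,
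\begin{equation}\label{eq:scales}
\eta\le\sqrt\Delta\le3K^6\eta,\qquad 1/\eps\le3K^{10}\eta .
\end{equation}
So all the relevant quantities are within a power of $K$ of each other when measured per slot. This is why the load will not appear in our logarithms.

We describe a slot by a vector $x$ with the following coordinates:
\begin{itemize}
\item $x_a$, the amount routed along activity $a$, measured in jobs;
\item $x_{\sS_b}$, the service time given to buffer $b$;
\item $x_{\sO_j}$, the time that server $j$ gives to no buffer;
\item $x_{\sD_b}$, a small permitted error in the balance of buffer $b$;
\item $x_{\sW_b}$, the work held in buffer $b$.
\end{itemize}
The first four kinds are called {\em controls}. Define the linear forms
\begin{gather*}
\alpha_i(x)=\sum_{a:i(a)=i}x_a,\qquad \sigma_j(x)=x_{\sO_j}+\sum_{b\in j}x_{\sS_b},\\
\ell_b(x)=\sum_{a\in b}p_ax_a,\qquad n_b(x)=\ell_b(x)-x_{\sS_b}-x_{\sD_b}.
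\end{gather*}
Thus $\ell_b$ is the work sent to $b$, and $n_b$ is its net input. For $z\ge0$ and real $r$ let
\[
\varphi(z,r)=\frac{r^2}{z+|r|},\qquad\varphi(0,0)=0 .
\]
This is the perspective of the convex function $r^2/(1+|r|)$, so it is jointly convex. It is even in $r$, and it has the following properties:
\begin{gather}
\varphi(z,r)\le\min\{|r|,r^2/z\},\qquad \varphi(z,r+r')\le2\varphi(z,r)+2\varphi(z,r'),\label{eq:phi1}\\
z'\ge z/2\ \Longrightarrow\ \varphi(z',r)\le2\varphi(z,r),\label{eq:phi2}\\
\varphi(z,r)\le4z\ \Longrightarrow\ |r|\le5z\ \text{ and }\ r^2\le6z\,\varphi(z,r).\label{eq:phi3}
\end{gather}
For a real array $r=(r(i,u))$ we write $\Phi_z(r)=\sum_i\Lambda_i\sum_u\varphi(z,r(i,u))$.

{\em The response program}: The variables are a vector $z\ge0$ and vectors $r(i,u)$ for $i\in[I]$ and $0\le u\le U$. We think of $z$ as the mean behaviour in a slot, and of $r(i,u)$ as the change caused by one extra type $i$ job $u$ slots earlier. The program minimises
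\[
\sum_b\Big(\frac{z_{\sW_b}}{s_b}+\frac{\ell_b(z)}{\Delta}\Big)
\]
subject to the following constraints, for all values of the indices and all coordinates $e$:
\begin{gather}
\alpha_i(z)=\Lambda_i,\qquad\sigma_j(z)=\Delta,\qquad z_{\sS_b}=\ell_b(z)+2\eta,\qquad z_{\sD_b}=\eta,\label{eq:P1}\\
\alpha_k(r(i,u))=\ind(k=i,\,u=0),\qquad\sigma_j(r(i,u))=0,\label{eq:P2}\\
r_{\sW_b}(i,u)=\sum_{v=0}^un_b(r(i,v)),\qquad r_{\sW_b}(i,U)=0,\label{eq:P3}\\
\Phi_{z_e}(r_e)\le Lz_e.\label{eq:P4}
\end{gather}
Constraints~\eqref{eq:P1}--\eqref{eq:P3} are conservation laws. Constraint~\eqref{eq:P4} says that a non-negative quantity with a small mean cannot respond strongly to the arrivals. The program can be written as a second-order cone program with $K^{O(1)}$ variables and constraints. Its sublevel sets are compact, so the minimum is attained if it is feasible. Define
\[
\Gamma=\text{(optimal value)}+\frac{\ind(\Delta>1)}{K^2\eps}.
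\]

\begin{thm}\label{thm:lower}
If $C_0$ is a sufficiently large absolute constant, then the response program is feasible and $Q^*\ge\Gamma/27$.
\end{thm}

\section{Analysis setup and main results}\label{sec:main}

Fix an optimal solution $(z,r)$. For each buffer $b$ put
\[
\nu_b=\frac{\ell_b(z)+\eta}{s_b}.
\]
This is essentially the number of jobs that pass through $b$ in a slot. By~\eqref{eq:P1}, $\eta/K\le\nu_b\le\Delta$. For a real array $f(\beta,u)$, indexed by buffers $\beta$ and lags $u$, define
\[
\|f\|_*=\Big(L\sum_\beta\nu_\beta\sum_uf(\beta,u)^2\Big)^{1/2}+L\max_{\beta,u}|f(\beta,u)| .
\]
The response $r$ cannot be applied as it stands, since it may ask for negative rates. The next result replaces it by a gentler response to a disturbance in a single buffer.

\begin{proposition}\label{prop:filters}
From $(z,r)$ one can explicitly construct control vectors $g(\beta,u)$, $u\ge1$, with the following properties. Let
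\begin{equation}\label{eq:hdef}
h_b(\beta,u)=s_\beta\,\ind(b=\beta)+\sum_{v=1}^un_b(g(\beta,v)),\qquad u\ge0 .
\end{equation}
\begin{enumerate}
\item[(i)] $\alpha_i(g(\beta,u))=0$ and $\sigma_j(g(\beta,u))=0$ for all $i,j,\beta,u$.
\item[(ii)] There is an integer $U_1\le CL^3K^{12}$ such that $g$ and $h$ vanish at all lags $u\ge U_1$.
\item[(iii)] $\|g_e\|_*\le z_e/40$ for each control $e$, and $\|h_b\|_*\le CL^2(z_{\sW_b}+s_b\sqrt\Delta)$ for each buffer $b$.
\end{enumerate}
\end{proposition}

Call server $j$ {\em light} if $\sum_{b\in j}\ell_b(z)\le\Delta/3$, and {\em heavy} otherwise. A buffer is heavy if its server is heavy. The {\em backlog} $V_b(\tau)$ of a heavy buffer is the remaining processing time of its jobs in case (B). In case (E) it is the sum of $p_a$ over its jobs. In both cases it is observable. Slot $t\ge1$ is the interval $((t-1)\Delta,t\Delta]$.

\begin{defn}\label{def:LR}
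At the start of slot $t$, the {\em Linear-Response (LR)} policy computes
\[
\delta(t)=\sum_{\beta\text{ heavy}}\ \sum_{u\ge1}g(\beta,u)\,\xi_\beta(t-u),
\]
where $\xi_\beta(t)=0$ for $t\le0$. The slot is {\em regular} if $|\delta_e(t)|\le z_e/2$ for every control $e$. The policy uses the controls $x(t)=z+\delta(t)$ in a regular slot and $x(t)=z$ otherwise.

During the slot, a type $i$ arrival is sent to server $j$ with probability $x_{(i,j)}(t)/\Lambda_i$. A light server applies processor sharing to all its jobs at full speed. A heavy server gives the fraction $x_{\sS_b}(t)/\Delta$ of its capacity to the oldest job in its buffer $b$. At the end of the slot, the {\em innovation} $\xi_b(t)$ of each heavy buffer is defined by
\[
s_b\,\xi_b(t)=V_b(t\Delta)-V_b((t-1)\Delta)-\ell_b(x(t))+(\text{service time used by $b$ in slot $t$}).
\]
\end{defn}

We always have $x(t)\ge0$. By~\eqref{eq:P1} and Proposition~\ref{prop:filters}(i), the routing probabilities of each type sum to one and no server is over-committed. So LR is a dispatching policy. Our main result bounds its cost.

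\begin{thm}\label{thm:upper}
If $C_0$ is a sufficiently large absolute constant, then $Q^{\mathrm{LR}}\le CmL^2\,\Gamma$.
\end{thm}

Fixing $C_0$ and combining this with Theorem~\ref{thm:lower} answers both questions of the introduction.

\begin{cor}\label{cor:main}
There is an absolute constant $C$ such that, in cases (E) and (B), for every matrix of service rates and all arrival rates with $\eps>0$,
\[
\frac{\Gamma}{27}\ \le\ Q^*\ \le\ Q^{\mathrm{LR}}\ \le\ Cm\log^2\!K\cdot\Gamma .
\]
In particular, the mean response time of LR is at most $27Cm\log^2K$ times that of any prescient schedule.
\end{cor}

Thus migration, a central queue and knowledge of the future are together worth at most a polylogarithmic factor. Our last result shows that knowledge of the future alone can be worth a logarithmic factor.

\begin{thm}\label{thm:gap}
For every sufficiently large integer $K$ there is a system with parameter $K$, with $m=1$ and with unit job sizes, in which every schedule $\Pi$ that uses only the past satisfies $Q^\Pi\ge c\log K\cdot Q^*$.
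\end{thm}

\section{Construction of the filters}\label{sec:filters}

We first express a disturbance in a buffer in terms of extra arrivals. We then smooth the response so that it has no spikes. Finally we slow it down, which trades smaller controls for larger queues.

\medskip\noindent{\bf Proof of Proposition~\ref{prop:filters}}: Put $r(i,u)=0$ for $u<0$ and for $u>U$.

\smallskip\noindent{\bf Step 1: From types to buffers}. Excess work in a buffer $\beta$ can be offset by withholding some jobs from $\beta$ and treating them as fresh arrivals. Accordingly, let
\[
\psi(\beta,u)=\frac1{\nu_\beta}\Big[\sum_{a\in\beta}z_a\,r(i(a),u)+\ind(u=0)\Big(\eta\mathbf 1_{\sD_\beta}-\sum_{a\in\beta}z_a\mathbf 1_a\Big)\Big].
\]
By~\eqref{eq:P2}, every $\alpha_i$ and every $\sigma_j$ vanishes on $\psi(\beta,u)$. The form $n_b$ maps $\eta\mathbf 1_{\sD_\beta}-\sum_{a\in\beta}z_a\mathbf 1_a$ to $-s_\beta\nu_\beta\,\ind(b=\beta)$. Hence~\eqref{eq:P3} gives
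\begin{equation}\label{eq:psibal}
\psi_{\sW_b}(\beta,u)=s_\beta\,\ind(b=\beta)+\sum_{v=0}^un_b(\psi(\beta,v)),\qquad u\ge0 .
\end{equation}
The weights $z_a/\nu_\beta$, $a\in\beta$, sum to at most one. By convexity, \eqref{eq:P1} and~\eqref{eq:P4}, for every coordinate $e$,
\[
\sum_\beta\nu_\beta\sum_u\varphi\Big(z_e,\sum_{a\in\beta}\frac{z_a}{\nu_\beta}r_e(i(a),u)\Big)\le\sum_az_a\sum_u\varphi\big(z_e,r_e(i(a),u)\big)=\Phi_{z_e}(r_e)\le Lz_e .
\]
The remaining part of $\psi_e$ is non-zero for at most one pair $(\beta,u)$, and there it has absolute value $z_e/\nu_\beta$. So~\eqref{eq:phi1} gives
\begin{equation}\label{eq:psinorm}
\sum_\beta\nu_\beta\sum_u\varphi(z_e,\psi_e(\beta,u))\le2(L+1)z_e\le4Lz_e .
\end{equation}

\smallskip\noindent{\bf Step 2: Smoothing}. Let $d_\beta=\lceil L/\nu_\beta\rceil$ and
\[
\bar\psi(\beta,u)=\frac1{d_\beta}\sum_{v=0}^{d_\beta-1}\psi(\beta,u-v).
\]
By convexity, \eqref{eq:psinorm} also holds for $\bar\psi$. Convexity and~\eqref{eq:psinorm} also bound each single term:
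\[
\varphi(z_e,\bar\psi_e(\beta,u))\le\frac{4Lz_e}{d_\beta\nu_\beta}\le4z_e .
\]
It follows from~\eqref{eq:phi3} that
\begin{equation}\label{eq:barnorm}
|\bar\psi_e(\beta,u)|\le5z_e,\qquad\sum_\beta\nu_\beta\sum_u\bar\psi_e(\beta,u)^2\le24Lz_e^2 .
\end{equation}
For $u\ge-1$ let $\bar h_b(\beta,u)=s_\beta\ind(b=\beta)+\sum_{v=0}^un_b(\bar\psi(\beta,v))$. Averaging~\eqref{eq:psibal} gives
\[
\bar h_b(\beta,u)=\bar\psi_{\sW_b}(\beta,u)+s_\beta\,\ind(b=\beta)\Big(1-\frac{u+1}{d_\beta}\Big)_+ .
\]
Since $\nu_bd_b\le L+\nu_b\le L+\Delta$, we obtain
\begin{equation}\label{eq:hbarnorm}
|\bar h_b(\beta,u)|\le5z_{\sW_b}+s_b,\qquad\sum_\beta\nu_\beta\sum_{u\ge-1}\bar h_b(\beta,u)^2\le48Lz_{\sW_b}^2+2(L+\Delta)s_b^2 .
\end{equation}

\smallskip\noindent{\bf Step 3: Slowing down}. Let $\kappa=\lceil10^5L^2\rceil$. For each control $e$ and each $u\ge1$, define
\[
g_e(\beta,u)=\frac1\kappa\,\bar\psi_e\big(\beta,\lfloor(u-1)/\kappa\rfloor\big).
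\]
Property (i) is inherited from $\psi$. The function $h_b(\beta,\cdot)$ of~\eqref{eq:hdef} interpolates linearly between the values $h_b(\beta,\kappa(v+1))=\bar h_b(\beta,v)$, $v\ge-1$. Both $g$ and $h$ vanish for $u>\kappa(U+d_\beta)$. By~\eqref{eq:scales} we have $d_\beta\le1+LK/\eta\le1+3LK^7$, which gives (ii). By~\eqref{eq:barnorm},
\[
\|g_e\|_*\le z_e\Big(\frac{\sqrt{24}\,L}{\sqrt\kappa}+\frac{5L}{\kappa}\Big)\le\frac{z_e}{40}.
\]
Finally, $\sum_uh_b(\beta,u)^2\le2\kappa\sum_v\bar h_b(\beta,v)^2$ and $\max|h_b|\le\max|\bar h_b|$. The bound on $\|h_b\|_*$ now follows from~\eqref{eq:hbarnorm}.\qed

\section{Uniform bounds on the queues}\label{sec:bounds}

We now analyse the LR policy. Let $\cF_t$ be the history up to the end of slot $t$, taken to be trivial for $t\le0$. In case (E) it does not include the remaining sizes. For a heavy buffer $b$, let $M_b$ be the martingale obtained by compensating the jumps of $V_b$. These jumps are the arrivals and, in case (E), the departures. Definition~\ref{def:LR} says that
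\[
s_b\,\xi_b(t)=M_b(t\Delta)-M_b((t-1)\Delta).
\]
We use the following Bernstein-type bound, proved in Appendix~\ref{app:tail}.

\begin{lem}\label{lem:tail}
Let $f(\beta,u)$, $0\le u<U_1$, be a deterministic array, and let
\[
X=\sum_{\beta\text{ heavy}}\sum_uf(\beta,u)\,\xi_\beta(t-u).
\]
Then for all $y\ge0$,
\[
\Pb\big(|X|>(20+y)\|f\|_*\ \big|\ \cF_{t-U_1}\big)\le2e^{-3L-yL/4}.
\]
The bound also holds with $|X|$ replaced by the maximum absolute value of the stochastic integral against the $M_\beta/s_\beta$ whose terminal value is $X$.
\end{lem}

\noindent{\bf Proof of Theorem~\ref{thm:upper}}: We treat the light servers first, and then each heavy buffer separately.

\smallskip\noindent{\bf Step 1: Light servers}. Let $j$ be light and put $\rho_j=\sum_{b\in j}\ell_b(z)/\Delta\le1/3$. Since $x_a(t)\le3z_a/2$, the arrivals to $j$ can be generated by thinning Poisson streams of rates $3z_a/(2\Delta)$. Under processor sharing, adding jobs never makes a job leave earlier. So the number of jobs at $j$ is dominated by that in a stationary M/G/1 processor-sharing queue of load $\rho=3\rho_j/2$. The mean of the latter is $\rho/(1-\rho)\le3\rho_j$. Hence the light servers together hold at most $3\Gamma$ jobs on average.

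\smallskip\noindent{\bf Step 2: A pathwise bound for a heavy buffer}. Fix a heavy buffer $b$. Let $X(\tau)-M_b(\tau)$ be the function that starts at zero, is linear on each slot, and has increment $\ell_b(x(t))-x_{\sS_b}(t)$ over slot $t$. The processes $V_b$ and $X$ have the same jumps, and they have the same drift whenever the buffer is non-empty. Therefore
\begin{equation}\label{eq:reflect}
V_b(\tau)\le\sup_{\tau'\le\tau}\big(X(\tau)-X(\tau')\big).
\end{equation}
Define
\begin{align*}
q(t)&=\sum_{\beta\text{ heavy}}\sum_{u\ge0}h_b(\beta,u)\,\xi_\beta(t-u),\\
G_t&=|q(t)|+|q(t-1)|+2\sup_{\tau\in\text{ slot }t}\big|M_b(\tau)-M_b((t-1)\Delta)\big| .
\end{align*}
By~\eqref{eq:hdef}, we have $q(t)-q(t-1)=s_b\xi_b(t)+n_b(\delta(t))$. In particular, $|n_b(\delta(t))|\le G_t$.

In a regular slot, \eqref{eq:P1} gives
\[
\ell_b(x(t))-x_{\sS_b}(t)=-2\eta+n_b(\delta(t))+\delta_{\sD_b}(t)\le n_b(\delta(t))-\eta .
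\]
In an irregular slot the left side equals $-2\eta$. Hence $X$ increases by at most $2G_t$ over any subinterval of slot $t$. Over the whole slot,
\[
X(t\Delta)-X((t-1)\Delta)\le q(t)-q(t-1)+G_t\,\ind(t\text{ irregular})-\eta .
\]
For $\tau'$ in slot $t'$ and $\tau\ge\tau'$ in slot $t$, summing these bounds gives
\begin{equation}\label{eq:telescope}
X(\tau)-X(\tau')\le3G_{t'}+3G_t+\sum_{t'<u<t}\big(G_u\,\ind(u\text{ irregular})-\eta\big).
\end{equation}
Let $\Theta=CL^2(z_{\sW_b}+s_b\sqrt\Delta)$, with $C$ so large that $\Theta$ exceeds both $\|h_b\|_*$ and $s_b(\sqrt{L\nu_b}+L)$. Put
\[
Y_t=G_t\,\ind(t\text{ irregular})+3(G_t-80\Theta)_+ .
\]
From~\eqref{eq:reflect} and~\eqref{eq:telescope}, using the bound $2G_t$ when $t'=t$, we get for $\tau$ in slot $t$
\begin{equation}\label{eq:Vbound}
V_b(\tau)\le480\,\Theta+2\eta+\max_{1\le t'\le t}\sum_{u=t'}^t(Y_u-\eta).
\end{equation}

\smallskip\noindent{\bf Step 3: The errors are negligible}. Let $U_2=U_1+1$, and condition on $\cF_{t-U_2}$. Lemma~\ref{lem:tail} applies to each of the three terms of $G_t$, and shows that $G_t>4(20+y)\Theta$ has probability at most $6e^{-3L-yL/4}$. Thus
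\[
\|G_t\|_4\le C\Theta,\qquad\|(G_t-80\Theta)_+\|_2\le C\Theta e^{-3L/2}.
\]
There are at most $4K^2$ controls, and $20\|g_e\|_*\le z_e/2$ for each. So slot $t$ is irregular with probability at most $8K^2e^{-3L}$. By the Cauchy--Schwarz inequality,
\[
\E[Y_t^2\mid\cF_{t-U_2}]\le\omega^2,\qquad\text{where }\ \omega=C\Theta K^{1/2}e^{-3L/4}.
\]
Theorem~\ref{thm:lower} and Lemma~\ref{lem:elementary} give $z_{\sW_b}\le K\Gamma\le27K^2/\eps$. Hence $\Theta\le CL^2K^{12}\eta$ by~\eqref{eq:scales}. Recall that $U_2\le CL^3K^{12}$ and $L=C_0\log K$. Therefore, for a sufficiently large absolute constant $C_0$,
\begin{equation}\label{eq:omega}
2\omega\le\eta,\qquad U_2\,\omega\le\Theta .
\end{equation}

Let $\zeta_t=(\zeta_{t-U_2}+Y_t-2\omega)_+$, with $\zeta_t=0$ for $t\le0$. Split the sum in~\eqref{eq:Vbound} into residue classes modulo $U_2$ and use $2\omega\le\eta$. This shows that the maximum in~\eqref{eq:Vbound} is at most $\sum_{u=t-U_2+1}^t\zeta_u$. Since $\zeta_{t-U_2}$ is $\cF_{t-U_2}$-measurable, squaring the recursion gives
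\[
\E\zeta_t^2\le\E\zeta_{t-U_2}^2-2\omega\,\E\zeta_{t-U_2}+5\omega^2 .
\]
Summing over $t$ yields $\limsup_tt^{-1}\sum_{u\le t}\E\zeta_u\le5\omega/2$. By~\eqref{eq:Vbound}, \eqref{eq:omega} and $\eta\le\sqrt\Delta$, the long-run average of $\E V_b$ is at most $C\Theta$.

\smallskip\noindent{\bf Step 4: Counting jobs}. Every job in buffer $b$, except possibly the oldest, contributes at least $s_b/2$ to $V_b$. So the buffer holds at most $1+2V_b/s_b$ jobs, and on average at most $CL^2(z_{\sW_b}/s_b+\sqrt\Delta)$. The terms $z_{\sW_b}/s_b$ sum to at most $\Gamma$.

It remains to sum the terms $\sqrt\Delta$. If $\Delta=1$, there are at most $3\Gamma$ heavy servers, and hence at most $3m\Gamma$ heavy buffers. If $\Delta>1$, the sum is at most $K^2\sqrt\Delta=1/(K^2\eps)\le\Gamma$. Together with Step~1, this proves the theorem.\qed

\section{Linearisation of an arbitrary schedule}\label{sec:linear}

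In this section we prove Theorem~\ref{thm:lower}, without using Sections~\ref{sec:main}--\ref{sec:bounds}. We observe a nearly optimal schedule over $T=2U+1$ consecutive slots, which we label by the cyclic group $\Z_T$. Let $A_{i,t}$ be the number of type $i$ arrivals in slot $t$, and let $\hat A_{i,t}$ be their total size. The $A_{i,t}$ are independent Poisson variables with means $\Lambda_i$. For a family $X=(X_t)_{t\in\Z_T}$ of square-integrable random variables, define its {\em response}
\[
\cR X(i,u)=\frac1{T\Lambda_i}\sum_{t\in\Z_T}\E\big[X_t\,(A_{i,t-u}-\Lambda_i)\big],\qquad i\in[I],\ u\in\Z_T .
\]
Jensen's and Bessel's inequalities give
\begin{equation}\label{eq:bessel}
\sum_i\Lambda_i\sum_u\cR X(i,u)^2\le\max_t\E X_t^2 .
\end{equation}
For non-negative variables there is a much stronger bound, in which the range of $X$ enters only through its logarithm.

\begin{lem}\label{lem:levelone}
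Let $z\ge0$, $H\ge1$ and $k\in[I]$. Suppose that
\[
0\le X_t\le Hz\Big(1+\frac{\hat A_{k,t}}{\Lambda_k}\Big)\ \text{ for all $t$},\qquad\frac1T\sum_t\E X_t\le2z .
\]
Then $\Phi_z(\cR X)\le8z(1+2\log3H)$.
\end{lem}

\begin{proof}
We may assume that $z>0$. Write $r=\cR X$ and $\Phi=\Phi_z(r)$, and put
\[
\gamma(i,u)=\frac{r(i,u)}{4(z+|r(i,u)|)},\qquad v=\sum_{i,u}\Lambda_i\gamma(i,u)^2,\qquad\Xi_t=\sum_{i,u}\gamma(i,u)(A_{i,t-u}-\Lambda_i).
\]
Then $zv\le\Phi/16$ and $T^{-1}\sum_t\E[X_t\Xi_t]=\Phi/4$. Since $|\gamma|\le1/4$, the Poisson generating function gives $\E e^{\Xi_t}\le e^v$. The conditional mean of $\hat A_{k,t}$ given all the counts is $A_{k,t}$, so
\[
\E[\hat A_{k,t}e^{\Xi_t}]=\Lambda_ke^{\gamma(k,0)}\,\E e^{\Xi_t}.
\]
Hence $\E[X_te^{\Xi_t}]\le3Hze^v$. Now apply the inequality $\Xi_t\le\vartheta+e^{\Xi_t-\vartheta}$ with $\vartheta=v+\log3H$. Multiplying by $X_t$ and averaging gives
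\[
\Phi/4\le2z\vartheta+z\le\Phi/8+2z\log3H+z .\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:lower}}: We extract a feasible point of the program from a nearly optimal schedule.

\smallskip\noindent{\bf Step 1: A cyclic window}. Choose a prescient schedule and a horizon $\cH\ge2T\Delta$ such that $\cH^{-1}\int_0^\cH\E Q(\tau)\,d\tau\le2Q^*$. Let $\tau_0$ be uniform on $[0,\cH/2]$ and independent of everything else. Slot $t\in[T]$ now means the interval $(\tau_0+(t-1)\Delta,\tau_0+t\Delta]$. The arrivals in these slots have the law described above. Moreover,
\begin{equation}\label{eq:window}
\E Q(\tau_0+\tau)\le4Q^*,\qquad0\le\tau\le T\Delta .
\end{equation}

Charge each part of each job's size to the activity that eventually processes it. Any part that is never processed is charged to a fixed activity of the same type. Define:
\begin{itemize}
\item $Z_{a,t}$, the size charged to $a$ by the jobs arriving in slot $t$;
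\item $Z_{\sS_b,t}$, the service time spent on the activities of $b$ in slot $t$;
\item $Z_{\sO_j,t}$, the unused time of server $j$ in slot $t$;
\item $Z_{\sW_b,t}$, the sum over $a\in b$ of $p_a$ times the size that is charged to $a$, has arrived and is still unprocessed at time $\tau_0+t\Delta$.
\end{itemize}
Let $W_b^{\rm in}$ be the last quantity at time $\tau_0$, and let $W_b^{\rm out}=Z_{\sW_b,T}$. Set $Z_{\sD_b,t}=(W_b^{\rm out}-W_b^{\rm in})\ind(t=1)$. Then for all $t\in\Z_T$, with $t-1$ read cyclically,
\begin{equation}\label{eq:cyclic}
\alpha_i(Z_t)=\hat A_{i,t},\qquad\sigma_j(Z_t)=\Delta,\qquad Z_{\sW_b,t}-Z_{\sW_b,t-1}=n_b(Z_t).
\end{equation}

For each coordinate $e$ other than the $\sD_b$, let $\bar z_e=T^{-1}\sum_t\E Z_{e,t}$, and let $\bar z_{\sD_b}=\eta$. Then $\alpha_i(\bar z)=\Lambda_i$ and $\sigma_j(\bar z)=\Delta$. At any time, $\sum_bZ_{\sW_b}/s_b\le2R$ and $\sum_bZ_{\sW_b}\le KR$. Also, the total fraction of servers in use is at most $Q$. So~\eqref{eq:RQ} and~\eqref{eq:window} give
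\begin{equation}\label{eq:means}
\sum_b\frac{\bar z_{\sW_b}}{s_b}\le16Q^*,\qquad\sum_b\bar z_{\sS_b}\le4Q^*\Delta,\qquad\sum_b\E W_b^{\rm in},\ \sum_b\E W_b^{\rm out}\le8KQ^* .
\end{equation}
By Lemma~\ref{lem:elementary} and~\eqref{eq:scales}, $8KQ^*\le24K^{12}\eta\le\eta T$. Summing~\eqref{eq:cyclic} over $t$ gives $\ell_b(\bar z)-\bar z_{\sS_b}=\E(W_b^{\rm out}-W_b^{\rm in})/T$. Hence
\begin{equation}\label{eq:nominal}
|\ell_b(\bar z)-\bar z_{\sS_b}|\le\eta,\qquad\sum_b\ell_b(\bar z)\le5Q^*\Delta .
\end{equation}

\smallskip\noindent{\bf Step 2: Truncation}. Let $H\ge1$. Let $\mathcal G$ be the event that $Z_{e,t}\le H\bar z_e$ for all $t$ and all coordinates $e$ other than the $\sD_b$, and that $W_b^{\rm in},W_b^{\rm out}\le H\eta$ for all $b$. By Markov's inequality, $\Pb(\mathcal G^c)\le6K^2T/H$.

Put $Z'=Z$ on $\mathcal G$. On $\mathcal G^c$ put
\[
Z'_{a,t}=\bar z_a\,\frac{\hat A_{i(a),t}}{\Lambda_{i(a)}},\qquad Z'_{e,t}=\bar z_e\ \ (e=\sS_b,\sO_j,\sW_b),\qquad Z'_{\sD_b,t}=F_{b,t},
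\]
where
\[
F_{b,t}=\sum_{a\in b}p_a\bar z_a\,\frac{\hat A_{i(a),t}}{\Lambda_{i(a)}}-\bar z_{\sS_b}.
\]
The array $Z'$ still satisfies~\eqref{eq:cyclic}.

By~\eqref{eq:nominal}, $|\E F_{b,t}|\le\eta$. Up to a constant shift, $F_{b,t}$ is compound Poisson. We have $\bar z_a\le\Lambda_{i(a)}$, and the sizes have second and fourth moments at most $24$. So the cumulant of $F_{b,t}$ of order $n\in\{2,4\}$ is at most $24K^{n-1}\ell_b(\bar z)\le48K^{n-1}\Delta$. It follows that
\[
\|F_{b,t}-\E F_{b,t}\|_4\le CK\sqrt\Delta\le CK^7\eta ,
\]
and therefore $\|F_{b,t}\,\ind(\mathcal G^c)\|_2\le\eta+CK^7\eta\,\Pb(\mathcal G^c)^{1/4}$. We choose $H=K^{C}$, with $C$ large enough that
\begin{equation}\label{eq:Fsmall}
\|F_{b,t}\,\ind(\mathcal G^c)\|_2\le2\eta .
\end{equation}

\smallskip\noindent{\bf Step 3: Regression}. Let $r^\circ_e=\cR Z'_e$ for every coordinate $e$. The map $\cR$ is linear, annihilates constants and commutes with cyclic shifts. So~\eqref{eq:cyclic} gives, for $u\in\Z_T$,
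\begin{gather}
\alpha_k(r^\circ(i,u))=\ind(k=i,\,u=0),\qquad\sigma_j(r^\circ(i,u))=0,\label{eq:reg1}\\
r^\circ_{\sW_b}(i,u)-r^\circ_{\sW_b}(i,u-1)=n_b(r^\circ(i,u)).\label{eq:reg2}
\end{gather}
We claim that, for every coordinate $e$,
\begin{equation}\label{eq:reg3}
\Phi_{\bar z_e}(r^\circ_e)\le C\bar z_e\log K .
\end{equation}
If $e$ is not one of the $\sD_b$, this is Lemma~\ref{lem:levelone} with $z=\bar z_e$. If $e=\sD_b$, write
\[
Z'_{\sD_b,t}=W_b^{\rm out}\,\ind(\mathcal G,\,t=1)-W_b^{\rm in}\,\ind(\mathcal G,\,t=1)+F_{b,t}\,\ind(\mathcal G^c).
\]
Lemma~\ref{lem:levelone} with $z=\eta$ applies to each of the first two families, because $\E W_b^{\rm in}$ and $\E W_b^{\rm out}$ are at most $\eta T$. The response of the third has $\Phi_\eta\le4\eta$, by~\eqref{eq:phi1}, \eqref{eq:bessel} and~\eqref{eq:Fsmall}. Combining the three by~\eqref{eq:phi1} proves the claim.

\smallskip\noindent{\bf Step 4: Reflection in time}. A prescient schedule may react to a job before it arrives, so $r^\circ(i,u)$ need not vanish at negative lags. We move each such reaction to the corresponding positive lag. For a control $e$, let
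\[
r_e(i,0)=r^\circ_e(i,0),\qquad r_e(i,u)=r^\circ_e(i,u)+r^\circ_e(i,-u)\quad(1\le u\le U).
\]
For the buffer contents, let
\[
r_{\sW_b}(i,u)=r^\circ_{\sW_b}(i,u)-r^\circ_{\sW_b}(i,-u-1)\qquad(0\le u\le U).
\]
Constraint~\eqref{eq:P2} follows from~\eqref{eq:reg1}. Summing~\eqref{eq:reg2} over the lags $-u,\dots,u$ gives the first part of~\eqref{eq:P3}. The second part holds because $-U-1=U$ in $\Z_T$. Apart from that vanishing term, each lag in $\Z_T$ is used at most once. So~\eqref{eq:phi1} gives
\begin{equation}\label{eq:fold}
\Phi_{\bar z_e}(r_e)\le2\,\Phi_{\bar z_e}(r^\circ_e).
\end{equation}

\smallskip\noindent{\bf Step 5: Creating slack}. Let $y$ attain the minimum in~\eqref{eq:eps}. Put
\[
z_a=\Big(1-\frac1K\Big)\bar z_a+\frac{\Delta y_a}{K},\qquad z_{\sW_b}=\bar z_{\sW_b},
\]
and define $z_{\sS_b}$, $z_{\sD_b}$ and $z_{\sO_j}$ by~\eqref{eq:P1}. By~\eqref{eq:nominal},
\begin{align*}
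z_{\sS_b}&\ge(1-1/K)(\bar z_{\sS_b}-\eta)+2\eta\ge\bar z_{\sS_b}/2,\\
z_{\sO_j}&\ge(1-1/K)\bar z_{\sO_j}+\eps\Delta/K-3m\eta\ge\bar z_{\sO_j}/2 .
\end{align*}
The last inequality uses $m\le K$ and the definition of $\eta$. Thus $z_e\ge\bar z_e/2$ for every $e$. By~\eqref{eq:phi2}, \eqref{eq:reg3} and~\eqref{eq:fold}, we have $\Phi_{z_e}(r_e)\le Cz_e\log K$. This is~\eqref{eq:P4} once $C_0\ge C$, so $(z,r)$ is feasible.

By~\eqref{eq:means} and~\eqref{eq:nominal}, its objective value is at most $16Q^*+5Q^*+P\lambda/K$. This is at most $22Q^*$ by Lemma~\ref{lem:elementary}. If $\Delta>1$, then $\eps<K^{-4}\le1/16$, and the same lemma gives $1/(K^2\eps)\le5Q^*$. Hence $\Gamma\le27Q^*$.\qed

\section{Necessity of a logarithmic factor}\label{sec:gap}

{\bf Proof of Theorem~\ref{thm:gap}}: Let $n=K-1$. There are $n$ types, each with arrival rate $2$ and unit sizes. For $i\in[n]$, server $i$ serves only type $i$, at speed one. One further server, the hub, serves every type at speed $n+1$. The total capacity is $2n+1$ and the total arrival rate is $2n$, so $\eps>0$. After a change of time unit, which does not affect $Q^*$ or $Q^\Pi$, this system has parameter $K$ and $m=1$. We keep the present time unit.

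\smallskip\noindent{\bf Step 1: Schedules that use only the past}. Suppose that $\cH^{-1}\int_0^\cH\E Q(\tau)\,d\tau\le\bar q$ for arbitrarily large $\cH$. For such an $\cH$, some time in $[\cH/2,\cH]$ has $\E Q\le2\bar q$. By conservation of work up to that time, the expected total unused time of servers $1,\dots,n$ during $[0,\cH/2]$ is at most $\cH+2\bar q$.

Let $x=(\log n)/4$, and let $\pi(\tau)$ be the expected number of types with at most $x$ jobs present at time $\tau$. With probability $e^{-2}n^{-1/2}$, independently of the past, such a type has no arrival in $(\tau,\tau+x+1]$. Its own server is then unused for at least one time unit in this interval. Integrating over $\tau$ gives
\[
\int_0^{\cH/2-x-1}\pi(\tau)\,d\tau\le e^2\sqrt n\,(x+1)(\cH+2\bar q)\le\frac{n\cH}8
\]
for large $n$ and $\cH$. Since $\E Q(\tau)\ge x(n-\pi(\tau))$, letting $\cH\to\infty$ gives $\bar q\ge xn/4$. Hence $Q^\Pi\ge n\log n/16$.

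\smallskip\noindent{\bf Step 2: A prescient schedule}. Let $A_i(k,l]$ count the type $i$ arrivals in $(k,l]$, and let $A=\sum_iA_i$. For integers $k\ge0$ put
\[
J_i(k)=\sup_{l\in\Z,\ l\ge0}\big(l+1-A_i(k,k+l]\big).
\]
This is the stock that server $i$ needs at time $k$ in order to serve one job in every later unit interval. It satisfies
\[
J_i(k)=1+\big(J_i(k+1)-A_i(k,k+1]\big)_+ .
\]
As $\E e^{1-A_i(0,1]}<1$, the maximal inequality gives $\Pb(J_i(k)\ge1+y)\le e^{-y}$. So $\E e^{J_i(k)/2}\le4$, and these variables are independent across $i$.

Start server $i$ with $J_i(0)$ fictitious jobs. Of the type $i$ arrivals in $(k,k+1]$, send $\min\{J_i(k+1),A_i(k,k+1]\}$ to server $i$ and the rest to the hub. All servers work in order of arrival. By the recursion, server $i$ holds exactly $J_i(k)$ jobs at time $k$. Hence the hub receives at most $A(k,l]-n(l-k)+\sum_iJ_i(k)$ jobs in $(k,l]$. Its remaining size at an integer time $l$ is therefore at most
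\[
n+1+\max_{k\le l}\Big(A(k,l]-\big(2n+\tfrac12\big)(l-k)\Big)+\max_{k\le l}\Big(\sum_iJ_i(k)-\frac{l-k}2\Big).
\]
Kingman's bound~\cite{Kingman} states that the maximum of a random walk with drift $-d<0$ and step variance $v$ has mean at most $v/(2d)$. So the first maximum has mean at most $2n$. By Jensen's inequality, the second has mean at most $2\log\sum_{d\ge0}4^ne^{-d/4}\le Cn$. Between integer times, at most $2n$ further jobs arrive on average. Thus $Q^*\le Cn$, and the theorem follows from Step~1.\qed

\section{Conclusion and Future Works}\label{sec:conclusion}

We have determined the minimum mean response time of an arbitrary heterogeneous parallel-server system up to a polylogarithmic factor, uniformly over the stability region. The same guarantee is attained by a policy that assigns jobs on arrival. The underlying reason is that linear control is nearly optimal for these systems, even against schedules that know the future.

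Several questions remain. For $m=1$ there is a gap between $\log K$ and $\log^2K$, and we do not know whether the factor $m$ is needed. Theorem~\ref{thm:gap} concerns the prescient benchmark, so it leaves open whether a constant factor is achievable against the best non-anticipating schedule. It would also be useful to have a decentralised policy with a similar guarantee, and to extend the method to networks in which jobs pass through several stages.

\begin{thebibliography}{99}
\bibitem{BM} S. Bhambay and A. Mukhopadhyay, ``Asymptotic optimality of speed-aware JSQ for heterogeneous service systems,'' \emph{Performance Evaluation}, vol. 157, 102320, 2022. arXiv:2203.01721.
\bibitem{Winston} W. Winston, ``Optimality of the shortest line discipline,'' \emph{J. Appl. Probab.}, vol. 14, 1977.
\bibitem{ZM} Z. Zhao and D. Mukherjee, ``Optimal rate-matrix pruning for large-scale heterogeneous systems,'' arXiv:2306.00274.
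\bibitem{Wang} W. Wang, T. Ameen, Y. Chen, Y. Hong, J. Nichols and M. Zurek, ``Optimality of a threshold policy for a queueing system with one fast server and two identical slow servers,'' arXiv:2607.22580.
\bibitem{BBM} S. Bhambay, B. B\"uke and A. Mukhopadhyay, ``Asymptotic optimality of the speed-aware join-the-shortest-queue in the Halfin--Whitt regime for heterogeneous systems,'' arXiv:2312.10497.
\bibitem{LY} X. Liu and L. Ying, ``Zero-waiting load balancing with heterogeneous servers in heavy traffic,'' arXiv:2509.23918.
\bibitem{BMT} B. B\"uke, A. Mukhopadhyay and \"O. Tekin, ``Load balancing with individually heterogeneous servers,'' arXiv:2607.13748.
\bibitem{WZS} W. Weng, X. Zhou and R. Srikant, ``Optimal load balancing with locality constraints,'' \emph{Proc. ACM Meas. Anal. Comput. Syst.}, vol. 4, 2020.
\bibitem{HL} J. M. Harrison and M. J. L\'opez, ``Heavy traffic resource pooling in parallel-server systems,'' \emph{Queueing Systems}, vol. 33, 1999.
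\bibitem{MS} A. Mandelbaum and A. L. Stolyar, ``Scheduling flexible servers with convex delay costs: heavy-traffic optimality of the generalized $c\mu$-rule,'' \emph{Oper. Res.}, vol. 52, 2004.
\bibitem{Stolyar} A. L. Stolyar, ``Optimal routing in output-queued flexible server systems,'' \emph{Probab. Engrg. Inform. Sci.}, vol. 19, 2005.
\bibitem{AG} R. Atar and I. Gurvich, ``Scheduling parallel servers in the nondegenerate slowdown diffusion regime: asymptotic optimality results,'' \emph{Ann. Appl. Probab.}, vol. 24, 2014.
\bibitem{XSRG} R. Xie, Z. Scully, R. Righter and I. Grosof, ``Optimal scheduling in generalized switch in heavy traffic,'' arXiv:2609.17735.
\bibitem{BPT} D. Bertsimas, I. Ch. Paschalidis and J. N. Tsitsiklis, ``Optimization of multiclass queueing networks: polyhedral and nonlinear characterizations of achievable performance,'' \emph{Ann. Appl. Probab.}, vol. 4, 1994.
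\bibitem{KK} S. Kumar and P. R. Kumar, ``Performance bounds for queueing networks and scheduling policies,'' \emph{IEEE Trans. Automat. Control}, vol. 39, 1994.
\bibitem{GK} N. Garg and A. Kumar, ``Minimizing average flow-time: upper and lower bounds,'' in \emph{Proc. FOCS}, 2007.
\bibitem{CGKM} J. S. Chadha, N. Garg, A. Kumar and V. N. Muralidhara, ``A competitive algorithm for minimizing weighted flow time on unrelated machines with speed augmentation,'' in \emph{Proc. STOC}, 2009.
\bibitem{IKM} S. Im, J. Kulkarni and K. Munagala, ``Competitive algorithms from competitive equilibria: non-clairvoyant scheduling under polyhedral constraints,'' arXiv:1404.1097.
\bibitem{BK} N. Bansal and J. Kulkarni, ``Minimizing flow-time on unrelated machines,'' in \emph{Proc. STOC}, 2015. arXiv:1401.7284.
\bibitem{BF} N. Bansal and O. Feldheim, ``The power of two choices in graphical allocation,'' in \emph{Proc. STOC}, 2022. arXiv:2106.06051.
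\bibitem{Talagrand} M. Talagrand, ``How much are increasing sets positively correlated?'' \emph{Combinatorica}, vol. 16, 1996.
\bibitem{Chang} M.-C. Chang, ``A polynomial bound in Freiman's theorem,'' \emph{Duke Math. J.}, vol. 113, 2002.
\bibitem{IMR} R. Impagliazzo, C. Moore and A. Russell, ``An entropic proof of Chang's inequality,'' \emph{SIAM J. Discrete Math.}, vol. 28, 2014.
\bibitem{ADLM} J. Anderson, J. C. Doyle, S. H. Low and N. Matni, ``System level synthesis,'' \emph{Annual Reviews in Control}, vol. 47, 2019.
\bibitem{Harrison} J. M. Harrison, ``Heavy traffic analysis of a system with parallel servers: asymptotic optimality of discrete-review policies,'' \emph{Ann. Appl. Probab.}, vol. 8, 1998.
\bibitem{Kingman} J. F. C. Kingman, ``Some inequalities for the queue GI/G/1,'' \emph{Biometrika}, vol. 49, 1962.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:elementary}}\label{app:elementary}

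Since $p_a\ge1$, every job stays in the system for at least its size. So $Q$ dominates the population of an M/G/$\infty$ queue whose mean tends to $\lambda$, and $Q^*\ge\lambda$. An optimal static split with processor sharing gives $N$ M/G/1 queues of load at most $1-\eps$. So $Q^*\le N/\eps$. Summing the loads of this split also shows that $\lambda\le N$.

By linear programming duality in~\eqref{eq:eps}, there are prices $\pi_j\ge0$ with $\sum_j\pi_j=1$ such that
\[
\sum_i\lambda_iv_i=1-\eps,\qquad\text{where }\ v_i=\min_{a:i(a)=i}\pi_{j(a)}p_a\le P .
\]
Let $\Psi(\tau)$ be the sum, over the jobs present, of $v_i$ times the remaining size, where $i$ is the type of the job. Then $\Psi\le PR$. Since $v_i\mu_{ij}\le\pi_j$, the process $\Psi$ decreases at rate at most one under every schedule. It therefore dominates the workload of the unit-speed M/G/1 queue with the same upward jumps.

That queue has load $1-\eps$. By the Pollaczek--Khinchine formula and the Cauchy--Schwarz inequality, its mean workload tends to a limit of at least
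\[
\frac{\sum_i\lambda_iv_i^2}{2\eps}\ge\frac{(1-\eps)^2}{2\lambda\eps}.
\]
By~\eqref{eq:RQ}, this limit is at most $2PQ^*$. As $P\le K$ and $\lambda\le K$, the last bound of the lemma follows.\qed

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

We first bound the jumps of $M_\beta/s_\beta$ and their rates. Recall that $x_e(t)\le3z_e/2$ for every control $e$. The compensator of the number of arrivals to $\beta$ grows in one slot by $\sum_{a\in\beta}x_a(t)\le3\nu_\beta/2$. In case (B), each arrival causes a jump of at most $4$. In case (E), arrivals and departures cause jumps of absolute value at most $2$, and the compensator of the number of departures grows by at most $x_{\sS_\beta}(t)/s_\beta\le3\nu_\beta$. In both cases the predictable quadratic variation of $M_\beta/s_\beta$ grows by at most $24\nu_\beta$ per slot. Almost surely, no two buffers jump at the same time.

We may assume that $\|f\|_*>0$. Let $X(\cdot)$ be the martingale that starts from zero at the end of slot $t-U_1$ and integrates $f(\beta,u)$ against $M_\beta/s_\beta$ during slot $t-u$, summed over the heavy buffers $\beta$. Slots with non-positive index contribute nothing. Its terminal value is $X$.

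Put $\vartheta=\pm L/(4\|f\|_*)$. The jumps of $\vartheta X(\cdot)$ have absolute value at most one. Since $e^x-1-x\le x^2$ for $|x|\le1$, the process $\exp(\vartheta X(\cdot)-\vartheta^2\langle X\rangle(\cdot))$ is a non-negative supermartingale. Moreover,
\[
\vartheta^2\langle X\rangle\le24\,\vartheta^2\sum_\beta\nu_\beta\sum_uf(\beta,u)^2\le\frac{3L}2 .
\]
By the maximal inequality, the conditional probability that $\vartheta X(\cdot)$ ever exceeds $(20+y)L/4$ is at most $\exp(3L/2-5L-yL/4)$. Adding the bounds for the two signs of $\vartheta$ completes the proof.\qed

\end{document}
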